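\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Counting tori in cosmetic surgeries on satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of Ren's theorem that the cosmetic surgery conjecture in $S^3$ reduces to hyperbolic surgeries on hyperbolic knots.
\end{abstract}

\maketitle

\section{Introduction}
Write $S^3_r(K)$ for the oriented manifold obtained by $r$-surgery on a knot $K\subset S^3$. Surgeries on $K$ along two distinct slopes form a \textit{purely cosmetic pair} when there is an orientation-preserving homeomorphism between them. The unknot has many such pairs.

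\begin{Conj}[{\cite[Conjecture~6.1]{Gor91}, \cite[Problem~1.81A]{Kir97}}]\label{conj:cos}
The unknot is the only knot in $S^3$ with a purely cosmetic pair.
\end{Conj}

Building on Ni--Wu \cite{NW15} and Hanselman \cite{Han23}, Daemi, Lidman and Miller Eismeier placed strong restrictions on a counterexample.

\begin{Thm}[{\cite[Corollary~1.4]{DLME24}}]\label{thm:strong}
If a nontrivial knot $K$ has a purely cosmetic pair, then the slopes are $\pm2$, the genus of $K$ is $2$, and $\Delta_K=1$.
\end{Thm}

The conjecture has also been verified for cable and composite knots \cite{Tao19,Tao22}, for knots with at most $19$ crossings \cite{FPS24}, and for non-hyperbolic surgeries on hyperbolic knots \cite{Rav15}, \cite[Remark~1.7]{DLME24}. A recent manuscript \cite{Ope26} announces the whole conjecture, by a long gauge-theoretic argument that starts from Theorem~\ref{thm:strong}. It would formally imply the two theorems below, and we use nothing from it.

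The purpose of this note is to simplify the proof of the following reduction, due to Ren.

\begin{Thm}[{\cite[Theorem~3]{Ren24}}]\label{thm:main}
Conjecture~\ref{conj:cos} is equivalent to its special case in which both the knot and the surgeries are hyperbolic.
\end{Thm}

The argument leads directly to Ren's more precise statement.

\begin{Thm}[{\cite[Theorem~4]{Ren24}}]\label{thm:satellite}
Let $K$ be a satellite knot with a purely cosmetic pair, let $X$ be the outermost JSJ piece of its exterior, and let $W=X\cup\nu K$. Then $W$ is a connected sum of solid tori, $K$ is a null-homologous hyperbolic knot in $W$, and the $\pm2$-surgeries on $K\subset W$ are hyperbolic and homeomorphic as oriented manifolds. Moreover, infinitely many hyperbolic knots in $S^3$ then have a purely cosmetic pair of hyperbolic surgeries.
\end{Thm}

Ren takes a counterexample with the fewest JSJ tori and determines the JSJ decompositions of both surgeries, which requires an analysis of how Seifert pieces can merge. A study of the induced automorphism of the JSJ tree then cuts the tree down to one edge. We replace these steps by two observations about a cosmetic homeomorphism $\Phi$. First, a companion torus has winding number zero as soon as $\Phi$ and $\Phi^{-1}$ both send it to companion tori (Claim~1). Second, counting a largest family of disjoint tori shows that the JSJ tori bounding $X$ have this property (Claim~4). No minimal counterexample, tree automorphism, or analysis of merging Seifert pieces is needed, and neither is the classification of $1$-bridge braids with solid torus surgeries. Even Tao's theorems can be replaced by a few lines (Remark~\ref{rmk:tao}).

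We keep several ideas from \cite{Ren24}: restricting winding numbers by genus and by torsion, the applications of Dehn filling theorems in Claims~2 and~3, and the final twisting construction. The gluing computation in Claim~1 adapts the one that Ren makes for a $\Phi$-invariant torus. Comparing null-homologous slopes on a torus is a standard device (compare \cite{Gor83,Tao19,Tao22}), as is the argument about twisting an unknot that ends Claim~1 (compare \cite{KMS92}).

\section{The proof}
Besides Kneser--Haken finiteness, the JSJ decomposition and Thurston's hyperbolization and Dehn filling theorems, we use the following facts.

\begin{itemize}
\item[(A)] A nontrivial surgery on a nontrivial knot in $S^3$ is never $S^3$ \cite[Theorem~2]{GL89}. Hence an orientation-preserving homeomorphism between nontrivial knot exteriors preserves the meridian--longitude basis, up to an overall sign.
\item[(B)] Let $J$ be a knot in a solid torus, not contained in a ball. If a nontrivial surgery on $J$ is a solid torus, then $J$ is a closed braid \cite[Theorem~1.1]{Gab89}. If a surgery on $J$ is reducible, then $J$ is cabled \cite{Sch90}.
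\item[(C)] Let $Z\subset S^3$ be a hyperbolic manifold bounded by at least two tori. Suppose two slopes at distance $4$ on one of these tori both give non-hyperbolic fillings. Then either $Z$ is the Whitehead link exterior and one of the slopes is null-homologous in $Z$, or $Z$ is the exterior of the two-bridge link $3/10$, whose linking number is $\pm3$ \cite[Theorem~1.1, Corollary~1.4, Lemmas~24.1 and~24.2]{GW08}.
\item[(D)] A satellite of $J$ with winding number $w$ has genus at least $w\,g(J)$. Disjoint nontrivial knot exteriors in $S^3$ lie in disjoint balls. Both statements are due to Schubert \cite{Sch53}; for the second, see also \cite[Section~2]{Bud06}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:satellite}]
A counterexample $K$ to Conjecture~\ref{conj:cos} has $\Delta_K=1$, so it is not a torus knot. If $K$ is hyperbolic, so are its cosmetic surgeries, by \cite{Rav15} and \cite[Remark~1.7]{DLME24}. Otherwise $K$ is a satellite, and Theorem~\ref{thm:satellite} supplies a counterexample of the required kind. The converse is trivial.
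\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
Put $Y_\pm=S^3_{\pm2}(K)$. By Theorem~\ref{thm:strong}, $g(K)=2$ and there is an orientation-preserving homeomorphism $\Phi\colon Y_+\to Y_-$. We regard the exterior $M$ of $K$ as a submanifold of each of $S^3$, $Y_+$ and $Y_-$.

A \textit{companion torus} is an incompressible torus $T\subset M$ that is not boundary parallel. It splits $S^3$ into a solid torus $V\supset K$ and a nontrivial knot exterior $E$. Let $(m,\ell)$ be the meridian--longitude basis of $H_1(T)$, and let $w\ge0$ be the winding number of $K$ in $V$. By (D), $w\le2$. Write $Y_\pm=V_\pm\cup_TE$ and $N=V\cap M$. Primes and subscripts on $T$ carry over to all these symbols.

If $(\mu,\lambda)$ is the meridian--longitude basis of $K$, then $H_1(N)$ is freely generated by $\mu$ and $\ell$, with $m=w\mu$ and $\lambda=w\ell$. Surgery adds the relation $w\ell\pm2\mu=0$, so
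\begin{equation}\label{eq:kernel}
\ker\bigl(H_1(T;\Q)\to H_1(V_\pm;\Q)\bigr)\text{ is spanned by }w^2\ell\pm2m.
\end{equation}
Also $H_1(V_\pm)\cong\Z\oplus\Z/\gcd(2,w)$. Since $w\le2$, it follows that
\begin{equation}\label{eq:torsion}
\text{if $V_+$ or $V_-$ is homeomorphic to the exterior of a knot in $S^3$, then $w=1$.}
\end{equation}

\medskip\noindent
\textbf{Claim 1}: Let $T$ be a companion torus such that $\Phi(T)\subset Y_-$ and $\Phi^{-1}(T)\subset Y_+$ are both isotopic to companion tori. Then $w=0$.
\begin{proof}
Suppose $w\ne0$. Fix a sign $\epsilon=\pm1$, and isotope $\Phi^\epsilon\colon Y_\epsilon\to Y_{-\epsilon}$ so that it sends $T$ to a companion torus $T'$. If it sent $E$ to $E'$, then (A) and \eqref{eq:kernel} would give $w^2=-(w')^2$, which is impossible. So it sends $V_\epsilon$ to $E'$ and $E$ to $V'_{-\epsilon}$, and $w=w'=1$ by \eqref{eq:torsion}.

Identify $T'$ with $T$ by $\Phi^\epsilon$, and use \eqref{eq:kernel} to compare the slopes that bound on each side. After changing the sign of $(m',\ell')$ if necessary, we get
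\[
\ell'=\ell+2\epsilon m,\qquad \ell'-2\epsilon m'=\pm\ell.
\]
Thus $m'$ is $m$ or $m+\epsilon\ell$. The bases $(m,\ell)$ and $(m',\ell')$ have opposite orientations, because $E$ and $E'$ lie on opposite sides of the torus. Hence $m'=m+\epsilon\ell$, and filling $V_\epsilon\cong E'$ along this slope gives $S^3$. Filling the solid torus $V$ along the same slope gives $S^3$ too. So the filling $N(m+\epsilon\ell)$ is a knot exterior with two distinct $S^3$ fillings, and by (A) it is a solid torus.

This holds for both signs $\epsilon$. The core $c$ of the filling in $N(m+\ell)$ is therefore a knot in a solid torus with a nontrivial solid torus surgery, namely $N(m-\ell)$. Its winding number is its linking number with $K$ in $V(m+\ell)\cong S^3$, which is $w=1$. By (B), $c$ is a closed braid on one strand. Then $N\cong T^2\times I$ and $T$ is boundary parallel, a contradiction.
\end{proof}

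The knot $K$ is neither a cable nor composite, by \cite{Tao19,Tao22} or by Remark~\ref{rmk:tao} below. These are the only satellites whose outermost JSJ piece is Seifert fibered \cite{Bud06}, so $X$ is hyperbolic. Let $T_1,\dots,T_n$ be the companion tori in $\partial X$, where $n\ge1$, and write
\[
C=E_1\sqcup\dots\sqcup E_n,\qquad S^3=W\cup C,\qquad Y_\pm=X_\pm\cup C.
\]
Every incompressible torus $T\subset C$ is a companion torus, and its side $E$ lies in $C$.

\medskip\noindent
\textbf{Claim 2}: Companion tori remain incompressible in $Y_+$ and $Y_-$.
\begin{proof}
As $K$ is not cabled, $V_\pm$ is irreducible by (B). If $T$ compresses in $Y_\pm$, then $V_\pm$ is therefore a solid torus, and by (B) again $K$ is a closed braid in $V$ on $w\le2$ strands. One strand makes $T$ boundary parallel, and two strands make $K$ a cable.
\end{proof}

\medskip\noindent
\textbf{Claim 3}: At least one of $X_+$ and $X_-$ is hyperbolic.
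\begin{proof}
Otherwise (C) applies to $X$. The slopes $\pm2$ are nonzero in $H_1(M)$, hence in $H_1(X)$. So $n=1$ and $X$ is the exterior of a link with linking number $\pm3$. The cokernel of $H_1(\partial M)\to H_1(X)$ is then both $\Z/3$ and $\Z/w_1$, contrary to $w_1\le2$.
\end{proof}

Mirroring $K$ exchanges the two signs, so we may assume that $X_-$ is hyperbolic. Then $Y_-$ is irreducible, and its JSJ pieces are $X_-$ and those of $C$.

\medskip\noindent
\textbf{Claim 4}: All the $w_i$ vanish, and $\Phi$ can be isotoped so that $\Phi(C)=C$.
\begin{proof}
By a \textit{system} we mean a union of disjoint, pairwise non-parallel, incompressible tori in $C$, where boundary tori and boundary parallel tori are allowed. By Kneser--Haken finiteness there is a system $\cT$ with the largest possible number of components. Any system of this size contains $T_i$ or a parallel copy of it, since otherwise we could add $T_i$. So we may take $\partial C\subset\cT$.

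In $Y_+$ the components of $\cT$ are incompressible, by Claim~2. They also remain pairwise non-parallel. Indeed, if not, some piece of $Y_+$ cut along $\cT$ would be $T^2\times I$, and this piece could only be $X_+$. The hyperbolic JSJ pieces of $Y_+$ would then be just those of $C$, whereas $Y_-$ has one more.

Since $X_-$ contains no essential annulus or torus, we can isotope $\Phi$ so that $\Phi(\cT)$ misses $X_-$. Now $\Phi(\cT)$ is another system of the largest size, so after a further isotopy $\partial C\subset\Phi(\cT)\subset C$. Thus $\Phi(T_i)$ and $\Phi^{-1}(T_i)$ are both companion tori lying in $C$, and Claim~1 gives $w_i=0$. By \eqref{eq:torsion}, the side $(V_i)_\pm$ of $T_i$ is not a knot exterior, so $\Phi$ and $\Phi^{-1}$ both send $E_i$ into $C$. As this holds for every $i$, we have $\Phi(C)=C$.
\end{proof}

It follows that $\Phi$ restricts to an orientation-preserving homeomorphism $X_+\to X_-$, so both surgeries on $K\subset W$ are hyperbolic. By (D), the $E_i$ lie in disjoint balls, and so $W\cong V_1\#\cdots\#V_n$. The class of $K$ in $H_1(W)\cong\bigoplus_iH_1(V_i)$ is $(w_1,\dots,w_n)=0$.

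Finally, for an integer $k$, fill every $T_i$ along $\ell_i+km_i$. This turns each $V_i$, and hence $W$, into $S^3$, and it turns $K$ into a knot $K_k\subset S^3$. Since $\Phi$ permutes the $E_i$, it permutes the filling slopes, by (A). So it extends to an orientation-preserving homeomorphism between the fillings of $X_+$ and $X_-$, which are surgeries on $K_k$ along distinct slopes. By Thurston's Dehn filling theorem, $K_k$ and these two surgeries are hyperbolic for large $k$, and the volume of $S^3\setminus K_k$ tends to that of $X$ while staying strictly smaller. Hence infinitely many of the $K_k$ are distinct.
\end{proof}

\begin{Rmk}\label{rmk:tao}
Claim~1 did not use Tao's theorems, and with Theorem~\ref{thm:strong} it lets us dispense with them.

Suppose $K$ is the $(p,q)$-cable of a nontrivial knot $J$, with winding number $p\ge2$. Then $p=2$ by (D), and $\Delta_K=1$ forces $q=\pm1$. Surgery along the cabling slope $2q$ has an $\mathbb{RP}^3$ summand. Surgery along $-2q$ is the union of the exterior of $J$ and a Seifert space over the disk with exceptional fibers of orders $2$ and $4$ \cite[Section~7]{Gor83}, so it is aspherical. Thus $Y_+\not\cong Y_-$.

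Suppose $K=K_1\#K_2$ with both summands nontrivial. Each $K_i$ has genus $1$ and trivial Alexander polynomial, so it is not a torus, cable or composite knot. The outermost JSJ piece of its exterior $E_i$ is therefore hyperbolic. The rest of $M$ is the product of a pair of pants with a meridian of $K$, and integral surgery turns this into $T^2\times I$. So $\partial E_1$ is a JSJ torus of both $Y_+$ and $Y_-$, and every incompressible torus in either manifold is isotopic into $E_1$ or $E_2$. Claim~1 now says that $\partial E_1$ has winding number $0$, but its winding number is $1$.
\end{Rmk}

\end{document}
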